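\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pn}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Beyond the Time-Dependent Self-Consistent Harmonic Approximation:\\
A convergent theory of anharmonic quantum response with error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vibrational spectra of materials with light atoms or soft modes depend on both quantum fluctuations and anharmonicity. The time-dependent self-consistent harmonic approximation (TD-SCHA) includes both, but it has no resonances beyond two phonons and gives no estimate of its own error. Here, we embed its linear response in a hierarchy whose level $n$ contains excitations of up to $n$ phonons and requires only static equilibrium averages. The TD-SCHA is level two evaluated on a Gaussian state. Every level has real poles and positive spectral weights, satisfies the $f$-sum rule, and comes with a computable error bar. For a class of finite-range potentials that includes multiple wells and acoustic crystals, we prove two results at zero and finite temperature, for any fixed line broadening and uniformly in the number of atoms. First, if $\lambda$ measures the anharmonicity, the error of level $n$ is $O(\lambda^{2n})$. Level three is thus accurate to $\lambda^6$, whereas we show on an example that the TD-SCHA error is at least of order $\lambda^4$. Second, the hierarchy converges to the exact Kubo response at any strength of the anharmonicity, with an explicit rate. When displacement operators are added to the basis, a quasi-polynomial number of them in the inverse tolerance is sufficient.
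\end{abstract}

\maketitle

\section{Introduction}

First-principles simulations are now a standard tool for interpreting infrared (IR), Raman, neutron, and X-ray spectra. Each of these experiments measures a dynamical response function of the nuclei. In hydrogen-rich compounds, ferroelectrics, and thermoelectrics, this response is shaped by quantum fluctuations on a strongly anharmonic energy landscape.

Path integrals give the static properties of such systems exactly, but they do not give the dynamics. Centroid and ring-polymer molecular dynamics \cite{Cao,Craig} approximate the real-time evolution without an error estimate. Static path-integral correlators provide phonon frequencies \cite{Morresi} and the first coefficients of Mori's continued fraction \cite{Mori,Cuccoli}, which must then be terminated by a model. Convex optimization gives rigorous bounds on smeared spectra from imaginary-time data \cite{Abbott,Mutzel}, with a resolution limited by the ill-posed analytic continuation.

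A different route starts from the self-consistent harmonic approximation (SCHA) \cite{Errea,Bianco}. Monacelli and Mauri \cite{MM}, and independently Lihm and Park \cite{Lihm}, derived its time-dependent version (TD-SCHA) by constraining the density matrix to be Gaussian. Ref.~\cite{MM} also introduced a Lanczos algorithm for the response, which handles about a hundred atoms \emph{ab initio}. The theory has since been recast in phase space \cite{Wigner} and in a single-particle form \cite{Rosetta}.

The Gaussian constraint removes all resonances with three or more phonons \cite{MM,Wigner}. It also misplaces the overtone of the one-dimensional benchmark of Ref.~\cite{MM} by $60\%$. Non-Gaussian corrections are available for the free energy \cite{NLSCHA,Yue}, and selected higher diagrams have been added to the spectral function \cite{Xiao,Xia}. To our knowledge, none of these extensions is proved to approach the exact response, and none bounds its own error.

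In this work, we construct an extension with both properties. We restrict the response equation to polynomials of degree $n$ in the positions and momenta, and we evaluate its coefficients on the exact equilibrium state. We prove that the error is quadratic in a computable residual, that each level gains two powers of the anharmonicity, and that the hierarchy converges at any coupling. The last two statements are uniform in the number of atoms.

Several ingredients are known. The projected equation is Rowe's equation of motion \cite{Rowe,Schuck}, and variational response theories on trial Lie groups were developed by Balian and V\'en\'eroni \cite{Balian}. Formal relations between excitation rank and perturbative order are familiar for electrons \cite{Schirmer}. Stationary functionals with a quadratic remainder go back to scattering theory \cite{Kohn}. Residual bounds for ground-state spectra appear in Refs.~\cite{Parnes,Bonilla}, and size-independent bounds from finite windows of a lattice in Ref.~\cite{Lomwel}. The new results are the error bound for the thermal equation of motion, Eq.~\eqref{eq:galerkinbound}, the size-uniform estimates of Sec.~\ref{sec:accuracy}, and the lower bound on the TD-SCHA error in Sec.~\ref{sec:1d}.

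In Sec.~\ref{sec:exact} we review the exact response. In Sec.~\ref{sec:hierarchy} we introduce the hierarchy, recover the TD-SCHA, and give the error bars. Sec.~\ref{sec:accuracy} contains the results on accuracy and convergence, and Sec.~\ref{sec:lanczos} the Lanczos algorithm. In Sec.~\ref{sec:applications} we discuss two analytical applications. The proofs are in the appendices.

\section{The exact nuclear response}
\label{sec:exact}

We set $\hbar=k_B=1$ and absorb the masses in the coordinates. The Born-Oppenheimer Hamiltonian of $N$ atoms is
\begin{equation}
H=\frac12\sum_{a=1}^{3N}P_a^2+V(\bm R).
\end{equation}
Until Sec.~\ref{sec:accuracy}, we assume only that $V$ is smooth, has polynomially bounded derivatives, and satisfies $V\ge c|\bm R|^2-C$ for some $c>0$. The spectrum $E_i$ is then discrete, the eigenfunctions are Schwartz functions, and all the averages below are finite. The equilibrium state $\rho$ has weights $p_i\propto e^{-\beta E_i}$, with $\beta=1/T$, and is the ground state at $T=0$. We write $\av{O}=\Tr\rho O$ and
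\begin{gather}
\bm\Rc=\av{\bm R},\quad \bm u=\bm R-\bm\Rc,\quad \bm Z=(\bm u,\bm P),\nonumber\\
\D(\bm\xi)=e^{i\bm\xi\cdot\bm Z}.
\end{gather}
The $\D(\bm\xi)$, with real $\bm\xi$, are the displacement operators. We work with sums of products of momenta, displacement operators, and smooth functions of $\bm R$ with polynomially bounded derivatives.

The Liouvillian $LX=[H,X]$ multiplies the matrix element $X_{ij}$ by $\omega_{ij}=E_i-E_j$. Let $A$ and $B$ be real functions of $\bm R$. The response of $A$ to a perturbation $B\,\mathcal V(t)$ is given by the Kubo formula,
\begin{equation}
\chi_{AB}(z)=\sum_{ij}(p_j-p_i)\frac{A_{ij}^*B_{ij}}{z-\omega_{ij}},
\label{eq:kubo}
\end{equation}
where $z=\omega+i\eta$ and $\eta>0$ is the line broadening. We use Eq.~\eqref{eq:kubo} also for non-Hermitian operators. The one-phonon Green function is $G_{ab}=\chi_{u_au_b}$.

Three kinds of static averages enter the theory:
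\begin{subequations}
\label{eq:forms}
\begin{align}
\J(Y,X)&=\av{[Y^\dagger,X]}=\sum_{ij}(p_j-p_i)Y_{ij}^*X_{ij},\\
\K(Y,X)&=\av{[Y^\dagger,[H,X]]}=\J(Y,LX),\\
\|X\|^2&=\av{X^\dagger X+XX^\dagger}=\sum_{ij}(p_i+p_j)|X_{ij}|^2.
\end{align}
\end{subequations}
Both $\J$ and $\K$ are Hermitian. Moreover $\K\ge0$, since $p_j-p_i$ has the sign of $\omega_{ij}$. In this notation,
\begin{equation}
\chi_{AB}(z)=\J(A,X),\qquad (z-L)X=B.
\label{eq:exact}
\end{equation}

\section{The $n$-phonon hierarchy}
\label{sec:hierarchy}

\subsection{Equations of motion}

A \emph{trial space} $S$ is a finite-dimensional space of operators that contains the identity. We require it to be closed under the adjoint and under complex conjugation $X\mapsto\bar X$ in the position representation. Level $n$ of the hierarchy is $S=\Pn_n$, the space of polynomials of degree at most $n$ in $\bm Z$. Its elements create or destroy up to $n$ phonons.

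We evolve the state as $U\rho U^\dagger$, with $U=e^{-i\Xi(t)}$ and $\Xi=\Xi^\dagger\in S$, and we consider the Dirac action
\begin{equation}
\int dt\,\av{U^\dagger[i\partial_t-H-B\mathcal V(t)]U}.
\end{equation}
Its linear term in $\Xi$ is a total derivative, because $\rho$ commutes with $H$. Its second-order part is
\begin{equation}
\int dt\left[\tfrac i2\J(\Xi,\dot\Xi)-\tfrac12\K(\Xi,\Xi)-i\J(\Xi,B)\mathcal V\right].
\end{equation}
The stationarity condition is linear. Setting $\mathcal V=e^{-izt}$ and $\Xi=iX_Se^{-izt}$ in it, we obtain, for all $Y\in S$,
\begin{equation}
z\J(Y,X_S)-\K(Y,X_S)=\J(Y,B).
\label{eq:eom}
\end{equation}
The approximate response is
\begin{equation}
\chi^S_{AB}(z)=\J(A,X_S).
\label{eq:chiS}
\end{equation}
An operator with $\K(X,X)=0$ also has $\J(X,\cdot)=0$, and it is discarded. Once this is done, Eq.~\eqref{eq:eom} has a unique solution.

\subsection{The TD-SCHA as the Gaussian limit}

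Let $\rho_G$ be the SCHA density matrix. In Appendix~\ref{app:tdscha} we show that the linear response of Ref.~\cite{MM} is given by Eqs.~\eqref{eq:eom} and \eqref{eq:chiS} with
\begin{equation}
S=\Pn_2,\qquad \rho\to\rho_G .
\end{equation}

This also shows why the basis of the TD-SCHA cannot simply be enlarged. The Hermiticity of $\K$ requires $\av{[H,[Y^\dagger,X]]}=0$. The SCHA guarantees this when $[Y^\dagger,X]$ is quadratic, but not when it has higher degree. The exact state satisfies the condition for all operators.

\subsection{Spectral properties and error bars}
\label{sec:bars}

We measure the quality of a trial space by the residual of Eq.~\eqref{eq:exact},
\begin{equation}
\varepsilon_B^S(z)=\min_{X\in S}\|B-(z-L)X\| .
\label{eq:eps}
\end{equation}
This is a linear least-squares problem whose coefficients are static averages. The residual cannot increase when $S$ is enlarged. We also define
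\begin{align}
\F(Y,X)={}&\J(A,X)+\J(Y,B)\nonumber\\
&-z\J(Y,X)+\K(Y,X).
\end{align}
The \emph{least-squares response} is $\tilde\chi^S_{AB}=\F(\bar X_A,X_B)$, where $X_A$ and $X_B$ are the minimizers in Eq.~\eqref{eq:eps} for $A$ and $B$.

\medskip\noindent\textbf{Result 1.} \emph{The following statements hold for every potential of Sec.~\ref{sec:exact} and every $T\ge0$.}

\emph{(a) The poles of $\chi^S_{AA}$ are real, and each residue has the sign of its pole. If $A$ and $LA$ belong to $S$, then}
\begin{equation}
\chi^S_{AA}=\sum_k\frac{f_k}{z^2-\omega_k^2},\quad f_k\ge0,\quad\sum_kf_k=\av{|\nabla A|^2}.
\label{eq:sumrule}
\end{equation}

\emph{(b) For any two operators $X$ and $Y$,}
\begin{equation}
|\chi_{AB}-\F(Y,X)|\le\frac{\|A-(z^*-L)Y\|\,\|B-(z-L)X\|}{\eta}.
\label{eq:disc}
\end{equation}
\emph{In particular,}
\begin{equation}
|\chi_{AB}-\tilde\chi^S_{AB}|\le\varepsilon^S_A\,\varepsilon^S_B/\eta .
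\label{eq:lsbound}
\end{equation}

\emph{(c) Let $\kappa=\beta/2$ for $T>0$, and $\kappa=1/(E_1-E_0)$ for $T=0$. Then}
\begin{equation}
|\chi_{AB}-\chi^S_{AB}|\le\frac{\kappa|z|}{\eta}\,\varepsilon^S_A\,\varepsilon^S_B .
\label{eq:galerkinbound}
\end{equation}

\emph{(d) Let $\bm\xi_1,\bm\xi_2,\dots$ be dense in phase space. If $S$ contains $\D(\bm\xi_1),\dots,\D(\bm\xi_m)$, then $\varepsilon^S_B\to0$ as $m\to\infty$.}
\medskip

The proof is in Appendix~\ref{app:bounds}. The condition in (a) holds at level $n$ for every polynomial $A(\bm R)$ of degree at most $n$, and the last equality in Eq.~\eqref{eq:sumrule} is the exact $f$-sum rule.

The two approximations are complementary. The function $\chi^S$ is a positive spectrum, obtained at all frequencies at once. The function $\tilde\chi^S$ is computed one frequency at a time, but its bound involves neither the temperature nor the gap.

Equation~\eqref{eq:disc} places the exact response in a computable disc, however $X$ and $Y$ were obtained. For instance, inserting the TD-SCHA solution gives a rigorous error bar for an existing TD-SCHA calculation.

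\subsection{The static averages}

All the coefficients are derivatives with respect to $\bm h$ of averages of the form $\av{g(\bm R)e^{i\bm h\cdot\bm P}}$. They can be sampled on closed imaginary-time paths by the displaced-path method \cite{Lin}.

Let $\mathbb E$ be the usual positive path average, $\tau_0=\min(\beta,1)$, and $\varphi(\tau)=\max(0,1-\tau/\tau_0)$. In the Feynman-Kac formula for $\rho(\bm R+\bm h,\bm R)$, we write the open path as a closed path plus $\varphi(\tau)\bm h$. This gives
\begin{equation}
\av{g(\bm R)e^{i\bm h\cdot\bm P}}=\mathbb E\left[g(\bm R(0))\,e^{-I(\bm h)}\right],
\label{eq:path}
\end{equation}
\begin{align}
I(\bm h)={}&\frac{|\bm h|^2}{2\tau_0}-\frac{\bm h\cdot[\bm u(\tau_0)-\bm u(0)]}{\tau_0}\nonumber\\
&+\int_0^{\tau_0}\!d\tau\,\big[V(\bm R(\tau)+\varphi(\tau)\bm h)-V(\bm R(\tau))\big].
\nonumber
\end{align}
At $T=0$, $\mathbb E$ is the ground-state path measure. No real-time propagation or analytic continuation of data is needed. Once $X$ and $Y$ are fixed, the center of the disc \eqref{eq:disc} and the two squared residuals are three static averages, which can be estimated on an independent sample.

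\section{Accuracy and convergence}
\label{sec:accuracy}

\subsection{The class of crystals}
\label{sec:class}

We assign each coordinate $a$ to a cell of a finite portion of a $d$-dimensional lattice, with a bounded number of coordinates per cell. We denote by $|a-b|$ the distance between cells and by $|\cdot|_1$ the $\ell^1$ norm. We make two assumptions.

\emph{(H1) Finite range and analyticity.} The potential is
\begin{gather}
V=\tfrac12\bm R\cdot\bm\Phi_0\bm R+W,\qquad W=\sum_xw_x,\nonumber\\
w_x=\frac1{\lambda^2}\int e^{i\lambda\bm k\cdot\bm R}d\mu_x(\bm k),\quad
\int e^{\alpha|\bm k|_1}d|\mu_x|\le M .
\label{eq:H1}
\end{gather}
Here $0<\lambda\le1$, while $\alpha>0$ and $M$ are arbitrary. Each $w_x$ is real and depends only on the coordinates within a distance $r_0$ of the cell $x$. The matrix $\bm\Phi_0$ is positive definite, with range $r_0$ and entries bounded by $M$. We do not require a gap uniform in $N$.

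\emph{(H2) Bounded fluctuations.} For some $\theta>0$ and all $a$,
\begin{equation}
\av{e^{\theta|u_a|}}\le M .
\end{equation}

The harmonic force constants include the curvature of $W$, so they may be unstable. Any smooth finite-range potential can be approximated by the form \eqref{eq:H1} on a bounded region of displacements. The $j$-th derivatives of $V$, for $j\ge2$, are $O(\lambda^{j-2})$. Thus $\lambda$ is the usual anharmonicity parameter.

In Appendix~\ref{app:moments} we verify (H2) in two cases.
\begin{enumerate}
\item[(i)] $\bm\Phi_0\ge c>0$ uniformly in $N$, with any $W$ and fixed $\lambda$. This includes lattices of double wells at any temperature.
\item[(ii)] $\nabla^2V\ge\bm\Phi_1$, where the harmonic crystal with force constants $\bm\Phi_1$ has bounded mean square displacements. This includes convex acoustic crystals in $d=3$ with a fixed boundary. The bound is then independent of $\lambda$.
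\end{enumerate}

A \emph{local observable} is a real function
\begin{equation}
B=\bm b\cdot\bm u+\frac1\lambda\int e^{i\lambda\bm k\cdot\bm R}d\mu_B(\bm k)
\label{eq:local}
\end{equation}
of the coordinates within a distance $r_0$ of one cell. We require $|\bm b|_1\le M$ and the bound of Eq.~\eqref{eq:H1} for $\mu_B$. Examples are a displacement, or the nonlinear dipole or polarizability of a cell.

From now on, the constants $C,c>0$ may depend on the lattice, on $r_0,\alpha,M,\theta,\eta$, and on an upper bound on $T$. They never depend on $N$.

\subsection{Weak anharmonicity}

\noindent\textbf{Result 2.} \emph{Assume (H1) and (H2). For every $n\ge1$ there is a constant $C_n$, independent of $N$, $\lambda$, and $\omega$, such that $\varepsilon_B^{\Pn_n}\le C_n\lambda^n$ for all local observables. Hence}
\begin{subequations}
\label{eq:order}
\begin{align}
|\chi_{AB}-\tilde\chi^{\Pn_n}_{AB}|&\le C_n^2\,\lambda^{2n}/\eta,\\
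|\chi_{AB}-\chi^{\Pn_n}_{AB}|&\le C_n^2\,\kappa|z|\,\lambda^{2n}/\eta .
\end{align}
\end{subequations}

The proof is in Appendix~\ref{app:order}. Each power of $\lambda$ adds at most one phonon to the solution of Eq.~\eqref{eq:exact}, and the error is the square of what is left out.

In the language of diagrams, each loop carries a factor $\lambda^2$. Level $n$ therefore reproduces the sum of all diagrams with up to $n-1$ loops. In particular, level three contains the two-loop sunset diagram, which the TD-SCHA lacks. Equation~\eqref{eq:order} bounds the whole remainder, and it does not assume that the perturbation series converges.

\subsection{Arbitrary anharmonicity}

\noindent\textbf{Result 3.} \emph{Assume (H1) and (H2), and fix $\lambda$ and a bounded window of frequencies. For every local observable and every $\omega$ in the window, the following statements hold with constants independent of $N$.}

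\emph{(a) The polynomial hierarchy converges:}
\begin{equation}
\varepsilon_B^{\Pn_n}\le C\exp\left[-c(\ln n)^{1/(2d+2)}\right].
\label{eq:conv}
\end{equation}

\emph{(b) For every $0<\delta<1/2$, there is a trial space with $\varepsilon_B^S\le\delta$ that is spanned by $\Pn_1$ and by at most}
\begin{equation}
\exp\left[C\ln^{d+1}(1/\delta)\right]
\label{eq:count}
\end{equation}
\emph{displacement operators.}
\medskip

The proof is in Appendix~\ref{app:conv}. By Result~1, $\tilde\chi^{\Pn_n}$ converges to the exact response uniformly in $N$ at every $T\ge0$, and so does $\chi^{\Pn_n}$ at every $T>0$. We do not assume weak coupling, uniqueness of the phase, or decay of the equilibrium correlations.

The rate \eqref{eq:conv} is a slow worst-case guarantee. In a given system, the relevant error bar is the computed residual \eqref{eq:eps}. Part (b) shows that displacement operators give a much better guarantee. Since enlarging $S$ never increases the residual, a space that contains both $\Pn_n$ and these operators obeys Results 2 and 3 together.

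\section{Lanczos algorithm}
\label{sec:lanczos}

Let $O_k$ be a basis of $S$, after removing the null space of $\K$. Let $\bm J$ and $\bm K$ be the matrices of $\J$ and $\K$, and let $s_k=\J(O_k,B)$. Then
\begin{equation}
\chi^S_{BB}(z)=\bm q^\dagger\bm K\,(z\bm K^{-1}\bm J-1)^{-1}\bm q,\quad \bm q=\bm K^{-1}\bm s .
\end{equation}
The matrix $\bm K^{-1}\bm J$ is Hermitian in the positive scalar product defined by $\bm K$. The ordinary Lanczos recursion therefore applies, in place of the bi-conjugate one of Ref.~\cite{MM}. Started from $\bm q$, it gives real diagonal and off-diagonal coefficients $\alpha_k$ and $\beta_k$, and
\begin{equation}
\chi^S_{BB}(z)=\cfrac{\bm q^\dagger\bm K\bm q}{z\alpha_1-1-\cfrac{z^2\beta_1^2}{z\alpha_2-1-\cfrac{z^2\beta_2^2}{\ddots}}}\;.
\end{equation}
In exact arithmetic, the recursion stops only on an invariant subspace, where the fraction equals $\chi^S_{BB}$. A truncated fraction solves Eq.~\eqref{eq:eom} on the Krylov subspace. Its poles are therefore real, and Eq.~\eqref{eq:disc} bounds its total error, including the truncation.

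The dimension of $\Pn_n$ is $\binom{6N+n}{n}=O(N^n)$, to be compared with $O(N^2)$ for the TD-SCHA.

\section{Applications}
\label{sec:applications}

\subsection{One-dimensional oscillator}
\label{sec:1d}

To show that the gain over the TD-SCHA is strict, we consider
\begin{equation}
V(R)=R^2+\frac{\cos\lambda R}{\lambda^2}
=\frac1{\lambda^2}+\frac{R^2}2+\frac{\lambda^2R^4}{24}+\cdots .
\label{eq:1d}
\end{equation}
This potential satisfies (H1). It also satisfies (H2), because $V''\ge1$. By parity and convexity, the SCHA centroid and the three-phonon vertex vanish. The TD-SCHA Green function is then $G^{\rm TD}=1/(z^2-\Omega^2)$, where $\Omega$ is the SCHA frequency \cite{MM}.

\medskip\noindent\textbf{Result 4.} \emph{Fix $T\ge0$. There is $c>0$ such that, for all small $\lambda$ and every real $\Omega$,}
\begin{equation}
\max_{z\in\{i,2i\}}\left|G(z)-\frac1{z^2-\Omega^2}\right|\ge c\lambda^4 .
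\label{eq:lower}
\end{equation}

The proof is in Appendix~\ref{app:1d}. By the maximum principle, the same lower bound holds for the supremum over $\omega$ at any broadening $0<\eta\le1$. No choice of the auxiliary frequency removes this error. By Eq.~\eqref{eq:order}, level three has an error $O(\lambda^6)$ at the same points, and each further level gains another factor $\lambda^2$.

\subsection{IR, Raman, and phonon dispersions}

The IR and Raman responses per cell, and the Green function at a given wave vector, are lattice sums of local responses. In Appendix~\ref{app:conv} we show that, at fixed $\lambda$,
\begin{equation}
|\chi_{AB}(z)|\le Ce^{-c\,r_{AB}},
\label{eq:decay}
\end{equation}
where $r_{AB}$ is the distance between the two observables. Suppose that each local response is known to an accuracy $\delta$. Truncating the sum at a distance $C\ln(1/\delta)$ then gives the macroscopic response to an accuracy $C\delta\ln^d(1/\delta)$, for any $N$ and any wave vector. This covers position-dependent effective charges and Raman tensors of the form \eqref{eq:local}.

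\section{Conclusions}

We have embedded the linear response of the TD-SCHA in a hierarchy that becomes exact. Each level has a positive spectrum and a computable error bar. Level $n$ is accurate to $\lambda^{2n}$, whereas the TD-SCHA error can be of order $\lambda^4$. At arbitrary anharmonicity, the hierarchy converges uniformly in the size of the crystal.

The price is that path-integral averages replace the cheaper Gaussian ensemble. Our bounds treat these averages as exact: we have not bounded their sampling variance, and we report no numerical implementation. The size-uniform results require finite-range interactions and a fixed broadening, whereas Result~1 holds for any smooth confining potential of Sec.~\ref{sec:exact}. Long-range Coulomb forces, the limit $\eta\to0$, and the nonlinear dynamics remain open.

\appendix

\section{Recovery of the TD-SCHA}
\label{app:tdscha}

The TD-SCHA evolves a Gaussian state according to $i\dot\rho=[\mathcal H[\rho],\rho]$. The potential in $\mathcal H[\rho]$ is
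\begin{equation}
\av{\nabla V^{\rm tot}}\cdot\bm u+\tfrac12\bm u\cdot\av{\nabla^2V^{\rm tot}}\bm u ,
\label{eq:scpot}
\end{equation}
where $V^{\rm tot}=V+B\mathcal V(t)$. In Eq.~\eqref{eq:scpot}, the averages and $\bm u$ refer to the instantaneous Gaussian.

Let $O\in\Pn_2$. The Weyl symbol of $[O,V^{\rm tot}]$ is $-i\nabla_{\bm P}O\cdot\nabla V^{\rm tot}$, and $\nabla_{\bm P}O$ is affine. By Gaussian integration by parts, its average does not change when $V^{\rm tot}$ is replaced by Eq.~\eqref{eq:scpot}. Hence
\begin{equation}
i\frac d{dt}\Tr\rho O=\Tr\rho\,[O,H+B\mathcal V],\qquad O\in\Pn_2 .
\label{eq:ehrenfest}
\end{equation}
A Gaussian is fixed by its first two moments, so these equations are equivalent to the TD-SCHA. At equilibrium, they give $\av{[H,O]}_G=0$, where $\av{\cdot}_G$ is the average on $\rho_G$.

The evolution is generated by quadratic operators. Its linear variation is therefore $[X,\rho_G]e^{-izt}$, with $X\in\Pn_2$. Setting $O=Y^\dagger$ in Eq.~\eqref{eq:ehrenfest} gives
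\begin{equation}
z\av{[Y^\dagger,X]}_G=\av{[[Y^\dagger,H],X]}_G+\av{[Y^\dagger,B]}_G .
\end{equation}
By the Jacobi identity,
\begin{equation}
[[Y^\dagger,H],X]=[Y^\dagger,[H,X]]-[H,[Y^\dagger,X]].
\end{equation}
The last term averages to zero because $[Y^\dagger,X]\in\Pn_2$, and we obtain Eq.~\eqref{eq:eom}. The response is $\Tr A[X,\rho_G]=\av{[A,X]}_G$, which is Eq.~\eqref{eq:chiS}.

\section{Proof of the error bars}
\label{app:bounds}

Here, we prove Result 1. If $\K(X,X)=0$, then $(p_j-p_i)X_{ij}=0$ for all $i,j$, so $\J(X,\cdot)=0$. After removing these operators, we choose a basis $X_k$ of $S$ with
\begin{equation}
\K(X_k,X_l)=\delta_{kl},\qquad \J(X_k,X_l)=m_k\delta_{kl},
\end{equation}
where the $m_k$ are real. For any operators $A$ and $B$, Eqs.~\eqref{eq:eom} and \eqref{eq:chiS} then give
\begin{equation}
\chi^S_{AB}=\sum_k\frac{\J(X_k,A)^*\,\J(X_k,B)}{zm_k-1}.
\label{eq:modes}
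\end{equation}

\emph{(a)} The poles are at $\omega_k=1/m_k$, with residues $\omega_k|\J(X_k,A)|^2$. If $A$ and $LA$ belong to $S$, then
\begin{align}
\J(X_k,A)&=m_k\K(X_k,A),\nonumber\\
\K(X_k,A)&=\J(X_k,LA)=m_k\K(X_k,LA).
\end{align}
Set $f_k=|\K(X_k,A)|^2$. By the second line, $f_k$ vanishes when $m_k=0$. By the first,
\begin{equation}
\chi^S_{AA}=\sum_k\frac{f_k}{\omega_k(z-\omega_k)} .
\end{equation}
The map $X\mapsto X^\dagger$ reverses $m_k$ and preserves $f_k$. Symmetrizing in $\omega_k$ gives Eq.~\eqref{eq:sumrule}, with $\sum_kf_k=\K(A,A)=\av{|\nabla A|^2}$.

\emph{(b)} Let $r=B-(z-L)X$ and $r'=A-(z^*-L)Y$. Expanding the product $r'^*_{ij}r_{ij}$ in Eq.~\eqref{eq:kubo}, we find
\begin{equation}
\chi_{r'r}=\chi_{AB}-\F(Y,X).
\label{eq:identity}
\end{equation}
We have $|z-\omega_{ij}|\ge\eta$ and $|p_j-p_i|\le p_i+p_j$. The Cauchy-Schwarz inequality then gives $|\chi_{r'r}|\le\|r'\|\|r\|/\eta$, which is Eq.~\eqref{eq:disc}.

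Since $H$, $\rho$, and $A$ are real, $\|A-(z^*-L)\bar X_A\|=\varepsilon_A^S(z)$. This proves Eq.~\eqref{eq:lsbound}.

\emph{(c)} We use the Bogoliubov scalar product
\begin{equation}
(Y,X)_\beta=\sum_{\omega_{ij}\ne0}\frac{p_j-p_i}{\omega_{ij}}\,Y_{ij}^*X_{ij}.
\end{equation}
It satisfies $(X,X)_\beta\le\kappa\|X\|^2$. For $T>0$, this follows from $\tanh(\beta\omega/2)/\omega\le\beta/2$. For $T=0$, it follows from the gap.

In the corresponding Hilbert space, $\chi_{AB}=(A,\Gamma B)_\beta$, where $\Gamma$ is multiplication by $1/(z/\omega_{ij}-1)$. Furthermore, $\J(X_k,B)=(LX_k,B)_\beta$, and the vectors $LX_k$ are orthonormal. Equation~\eqref{eq:modes} thus reads $\chi^S_{AB}=(A,\Gamma_SB)_\beta$. The operator $\Gamma_S$ has eigenvalue $1/(zm_k-1)$ on $LX_k$, and it vanishes on the orthogonal complement.

The line $\{zm-1:m\in\mathbb R\}$ passes at a distance $\eta/|z|$ from the origin. Its image under $\zeta\mapsto1/\zeta$, together with $0$, is a circle of diameter $|z|/\eta$. Both $\Gamma$ and $\Gamma_S$ are normal, with spectrum on this circle. Each of them therefore differs from the center of the circle by the radius in operator norm, and
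\begin{equation}
\|\Gamma-\Gamma_S\|_\op\le|z|/\eta .
\end{equation}

Now let $X,Y\in S$. The solution of Eq.~\eqref{eq:eom} with source $(z-L)X$ is $X$ itself, and the same holds for the adjoint equation and $Y$. Consequently,
\begin{equation}
\chi^S_{r'r}=\chi^S_{AB}-\F(Y,X).
\end{equation}
Subtracting this from Eq.~\eqref{eq:identity} gives
\begin{equation}
\chi_{AB}-\chi^S_{AB}=(r',(\Gamma-\Gamma_S)r)_\beta .
\end{equation}
The choice $X=X_B$ and $Y=\bar X_A$ proves Eq.~\eqref{eq:galerkinbound}.

\emph{(d)} Let $B'$ be the truncation of the matrix $B_{ij}$ to finitely many eigenstates. We can make $\|B-B'\|$ arbitrarily small. The operator $(z-L)^{-1}B'$ has a Schwartz kernel, so it equals $\int\phi(\bm\xi)\D(\bm\xi)d\bm\xi$ with a Schwartz function $\phi$. The map $\bm\xi\mapsto(z-L)\D(\bm\xi)$ is continuous and polynomially bounded in the norm $\|\cdot\|$. Riemann sums at the points $\bm\xi_j$ therefore approximate $B'$ as closely as desired.

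\section{Thermal moments}
\label{app:moments}

We write $b\sim a$ for $|a-b|\le2r_0$. A \emph{word} is an ordered product of components of $\bm Z$.

\subsection{Validity of (H2)}

In case (i), the path measure is a Gaussian measure reweighted by $e^{-\int Wd\tau}$. The Gaussian covariance is
\begin{equation}
\bm\Psi(\tau)=\frac{\cosh[\sqrt{\bm\Phi_0}(\beta/2-\tau)]}{2\sqrt{\bm\Phi_0}\sinh(\beta\sqrt{\bm\Phi_0}/2)} .
\end{equation}
It is an analytic function of a gapped finite-range matrix. Its entries therefore decay exponentially in $|a-b|$ \cite{Benzi} and in $\min(\tau,\beta-\tau)$, and $\sum_b\int|\Psi_{ab}|d\tau\le C$. Gaussian integration by parts gives
\begin{align}
&\left|\partial_\theta\ln\av{e^{\theta R_a}}-\theta\Psi_{aa}(0)\right|\nonumber\\
&\qquad\le\sup_{b,\bm R}|\partial_bW|\sum_b\int|\Psi_{ab}|d\tau\le C .
\end{align}
This bounds both $\Rc_a$ and the exponential moments of $u_a$.

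In case (ii), the discretized path measure is the Gaussian measure of $\bm\Phi_1$ times a log-concave function. By Theorem 5.1 of Ref.~\cite{BL}, the centered absolute moments of order $p\ge1$ of such a measure do not exceed the Gaussian ones. Summing over $p$ and taking the continuum limit gives (H2).

In both cases, $T=0$ follows by letting $\beta\to\infty$.

\subsection{Exponential moments in phase space}

We show that (H1) and (H2) imply, for some $0<\sigma\le\alpha/2$,
\begin{equation}
\av{e^{4\sigma|\bm\xi\cdot\bm Z|}}\le C\qquad\text{for }|\bm\xi|_1\le1,
\label{eq:expmom}
\end{equation}
with $\sigma$ and $C$ independent of $\lambda$. We use the following classical fact \cite{Lukacs}. Suppose that the characteristic function of a random variable $Q$ extends analytically to the disc $|s|<\sigma_1$. Then $\av{e^{tQ}}$ is finite for $|t|<\sigma_1$, and it equals the extension at $s=-it$.

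The Hessian of $V$ is bounded and $\av{\partial_aV}=0$. Hence
\begin{equation}
|\partial_aV(\bm R)|\le C\Big(1+\sum_{b\sim a}|u_b|\Big).
\end{equation}
By (H1), for complex $|s|\le\alpha/2$,
\begin{equation}
|V(\bm R+s\bm e_a)-V(\bm R)|\le|s||\partial_aV(\bm R)|+C|s|^2 .
\end{equation}
We insert these bounds in Eq.~\eqref{eq:path}, with $g=1$ and $\bm h=s\bm e_a$. Each $\bm R(\tau)$ has the equilibrium distribution. H\"older's inequality, Jensen's inequality in $\tau$, and (H2) then show that $\av{e^{isP_a}}$ is analytic and bounded in a fixed disc. Thus $P_a$ has a bounded exponential moment.

By convexity, the same holds for $\bm k\cdot\bm u$ and $\bm h\cdot\bm P$ whenever $|\bm k|_1,|\bm h|_1\le1$. For $\bm\xi=(\bm k,\bm h)$,
\begin{equation}
\av{e^{is\bm\xi\cdot\bm Z}}=e^{is^2\bm k\cdot\bm h/2}\av{e^{is\bm k\cdot\bm u}e^{is\bm h\cdot\bm P}} .
\end{equation}
By the Cauchy-Schwarz inequality, the right-hand side is analytic and bounded in a smaller fixed disc. This proves Eq.~\eqref{eq:expmom}.

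In particular, every word of bounded length has a bounded average. To see this, move the positions to the left, separate them from the momenta with the Cauchy-Schwarz inequality, and apply H\"older's inequality to each commuting factor.

\subsection{Products with a function of the positions}

Let $g(\bm R)$ and its derivatives up to order $n$ be bounded by $\delta(1+\sum_b|u_b|)^p$, where the sum contains a bounded number of terms. Then, for words $O_1$ and $O_2$ of total length at most $n$,
\begin{equation}
\|O_1\,g\,O_2\|\le C_{n,p}\,\delta .
\label{eq:words}
\end{equation}
Indeed, by the Leibniz rule, this operator and its adjoint are sums of boundedly many terms $g'O$. Here $g'$ is a derivative of $g$ or of $g^*$, and $O$ is a word. For each term,
\begin{equation}
\av{O^\dagger|g'|^2O}\le C\delta^2\Big\langle O^\dagger\Big(1+\sum_bu_b^2\Big)^pO\Big\rangle\le C\delta^2 .
\end{equation}

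\section{Proof of the order of accuracy}
\label{app:order}

Here, we prove Result 2. The constants may depend on $n$. For a polynomial $X$, let $|X|_1$ be the smallest sum of the absolute values of the coefficients over all its expansions in words of length at most $n+2$.

\subsection{Harmonic propagation}

Let $\bm\Phi\ge0$ have finite range and bounded entries. Let $L_\Phi$ be the Liouvillian of $\frac12\bm P^2+\frac12\bm u\cdot\bm\Phi\bm u$. Then $e^{iL_\Phi t}\bm Z=\bm S(t)\bm Z$, where the blocks of $\bm S$ are $\cos\sqrt{\bm\Phi}t$ and $\pm\bm\Phi^{\mp1/2}\sin\sqrt{\bm\Phi}t$.

By the spectral theorem, the entries of $\bm S$ are bounded by $C(1+|t|)$. By the power series and the finite range, they are also bounded by $Ce^{v|t|-|a-b|}$ for some $v$. We use the first bound for $|a-b|\le2v|t|$ and the second one elsewhere. This gives
\begin{equation}
\max_k\sum_l|S_{kl}(t)|\le C(1+|t|)^{d+1}.
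\label{eq:harm}
\end{equation}
The evolution acts on a word factor by factor, and
\begin{equation}
(z-L_\Phi)^{-1}=-i\int_0^\infty e^{izt}e^{-iL_\Phi t}dt .
\end{equation}
Therefore $(z-L_\Phi)^{-1}$ does not raise the degree, and for every $\omega$,
\begin{equation}
|(z-L_\Phi)^{-1}X|_1\le C|X|_1,\qquad X\in\Pn_n .
\label{eq:resolvent}
\end{equation}

We choose $\bm\Phi=\av{\nabla^2V}$. This matrix is positive semidefinite, because $\bm h\cdot\bm\Phi\bm h=\K(\bm h\cdot\bm P,\bm h\cdot\bm P)$.

\subsection{Construction of the trial operator}

We expand $V$ around $\bm\Rc$. For $j\ge2$, let $U_j$ be the Taylor term of degree $j+2$. Let $U_1$ be the cubic term plus
\begin{equation}
\nabla V(\bm\Rc)\cdot\bm u+\tfrac12\bm u\cdot[\nabla^2V(\bm\Rc)-\bm\Phi]\bm u .
\label{eq:low}
\end{equation}
Taylor's theorem, together with $\av{\nabla V}=0$, $\av{\bm u}=0$, and (H2), shows that the coefficients in Eq.~\eqref{eq:low} are $O(\lambda)$. Hence $|\partial_aU_j|_1\le C\lambda^j$ for all $a$ and $j\le n$.

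For $1\le m\le n$, define the remainders
\begin{equation}
F_m=V-\tfrac12\bm u\cdot\bm\Phi\bm u-\sum_{j<m}U_j .
\end{equation}
By Taylor's theorem, $\partial_aF_m$ and its derivatives up to order $n$ are bounded by
\begin{equation}
C\lambda^m\Big(1+\sum_{b\sim a}|u_b|\Big)^{m+2}.
\end{equation}

The commutator of a function $F(\bm R)$ with a word is obtained by replacing one factor $P_a$ at a time with $i\partial_aF$. Only derivatives of the extensive potential appear, which is why the estimates do not depend on $N$. For $X\in\Pn_k$, the commutator $[U_j,X]$ has degree at most $k+j$. When $k+j\le n$ and $k\le n$, respectively, we obtain
\begin{equation}
|[U_j,X]|_1\le C\lambda^j|X|_1,\quad \|[F_m,X]\|\le C\lambda^m|X|_1 .
\label{eq:comm}
\end{equation}
The second bound uses Eq.~\eqref{eq:words}.

Adding a constant to $B$ does not change $\varepsilon_B^S$, so we take $B(\bm\Rc)=0$. We write $B=\sum_{j<n}B_j+B_{\rm rem}$, where $B_j$ is the Taylor term of degree $j+1$. Then $|B_j|_1\le C\lambda^j$, and Eq.~\eqref{eq:words} gives $\|B_{\rm rem}\|\le C\lambda^n$.

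For $j=0,\dots,n-1$, we define
\begin{equation}
X_j=(z-L_\Phi)^{-1}\Big(B_j+\sum_{l=1}^j[U_l,X_{j-l}]\Big).
\end{equation}
By induction with Eqs.~\eqref{eq:resolvent} and \eqref{eq:comm}, $X_j\in\Pn_{j+1}$ and $|X_j|_1\le C\lambda^j$.

Let $X=\sum_jX_j\in\Pn_n$. Using $L=L_\Phi+[F_1,\cdot\,]$, we obtain the identity
\begin{equation}
B-(z-L)X=B_{\rm rem}+\sum_{j=0}^{n-1}[F_{n-j},X_j].
\end{equation}
Every term on the right has norm at most $C\lambda^n$. This proves $\varepsilon^{\Pn_n}_B\le C_n\lambda^n$, and Eq.~\eqref{eq:order} follows from Result 1.

\section{Proof of convergence}
\label{app:conv}

Here, we prove Result 3. Since $\lambda$ is fixed, we absorb it in the measures $\mu_x$ and $\mu_B$, which changes only $M$. Let $H_0=H-W$, and let $L_0$ be its Liouvillian. The vector $\bm\Phi_0\bm\Rc=-\av{\nabla W}$ has bounded entries.

The proof has three steps. We control functions of one linear combination of $\bm Z$. We then approximate the solution of Eq.~\eqref{eq:exact} by a superposition of displacement operators. Finally, we replace this superposition with an element of the trial space.

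\subsection{Functions of one phase-space coordinate}

Let $Q=\bm\xi\cdot\bm Z$, with $\bm\xi=(\bm k',\bm h)$ and $|\bm\xi|_1=1$. Let $f(y)$ be a plane wave plus a polynomial, and suppose that $f$, $f'$, and $f''$ are bounded by $\delta e^{\sigma|y|}$ on the real axis. We claim that
\begin{equation}
\|(z-L)f(Q)\|\le C\delta .
\label{eq:fQ}
\end{equation}
The term $zf(Q)$ is bounded directly by Eq.~\eqref{eq:expmom}.

For the harmonic part, $\dot Q=i[H_0,Q]$ is affine in $\bm Z$, with coefficients of bounded $\ell^1$ norm. Also, $[Q,\dot Q]=i\gamma$, where $\gamma$ is a bounded real number. Therefore
\begin{equation}
[H_0,f(Q)]=-if'(Q)\dot Q-\tfrac\gamma2f''(Q),
\end{equation}
and the adjoint has the same form. With $E(y)=2\cosh2\sigma y$,
\begin{align}
\av{\dot Q|f'(Q)|^2\dot Q}&\le\delta^2\av{\dot QE(Q)\dot Q}\nonumber\\
&=\delta^2\av{E(Q)\dot Q^2-i\gamma E'(Q)\dot Q}\le C\delta^2 .
\end{align}
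The last step uses the Cauchy-Schwarz inequality and Eq.~\eqref{eq:expmom}. The commutation is justified by applying it to the Taylor polynomials of $E$, which increase to $E$.

For the anharmonic part,
\begin{align}
[e^{i\bm k\cdot\bm R},f(Q)]&=e^{i\bm k\cdot\bm R}\,[f(Q)-f(Q+\bm k\cdot\bm h)]\nonumber\\
&=[f(Q-\bm k\cdot\bm h)-f(Q)]\,e^{i\bm k\cdot\bm R}.
\end{align}
We use one form for each of the two terms in $\|\cdot\|^2$, so that the unitary factor cancels. The norm is then at most $C\delta|\bm k\cdot\bm h|e^{\sigma|\bm k|_1}$. Each coordinate belongs to boundedly many $w_x$, and $\sigma\le\alpha/2$. Integrating over $\mu_x$ and summing over $x$ thus gives at most $C\delta|\bm h|_1$, which proves Eq.~\eqref{eq:fQ}.

Taking $f(y)=e^{isy}$, with $s=|\bm\xi|_1$ for a general $\bm\xi$, we find
\begin{equation}
\|(z-L)\D(\bm\xi)\|\le C(1+|\bm\xi|_1)^2 .
\label{eq:Dnorm}
\end{equation}

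Next, we approximate $e^{isy}$ by polynomials. The function $\zeta(w)=(4\sigma/\pi)\operatorname{artanh}w$ maps the unit disc onto the strip $|\operatorname{Im}\zeta|<\sigma$. We expand
\begin{equation}
e^{i\zeta(w)y}=\sum_{j\ge0}c_j(y)w^j .
\end{equation}
Since $\zeta(0)=0$, each $c_j$ is a polynomial of degree at most $j$.

Set $x=\pi s/4\sigma$ and $w_0=\tanh x$, so that $\zeta(w_0)=s$. On the circle $|w|=w_1=\tanh(x+1)$, we have $|\zeta|\le s+4\sigma/\pi$. Cauchy's estimate then gives, for $l=0,1,2$,
\begin{equation}
|c_j^{(l)}(y)|\le C(1+s)^2w_1^{-j}e^{\sigma|y|}.
\end{equation}
Moreover,
\begin{equation}
1-\frac{w_0}{w_1}=\frac{\sinh1}{\cosh x\,\sinh(x+1)}\ge\tfrac12e^{-2x}=:q(s).
\end{equation}
We sum the geometric tail $j>n$ and apply Eq.~\eqref{eq:fQ}. The result is a polynomial $\D_n(\bm\xi)=\sum_{j\le n}c_j(Q)w_0^j\in\Pn_n$ such that
\begin{equation}
\|(z-L)[\D(\bm\xi)-\D_n(\bm\xi)]\|\le C(1+s)^2\,\frac{e^{-nq(s)}}{q(s)} .
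\label{eq:Dpoly}
\end{equation}

\subsection{Localization in space and time}

Fix $t_*\ge1$. Let $W_\ell$ be the sum of the $w_x$ within a distance $\ell$ of the cell of $B$, and let $L_\ell=L_0+[W_\ell,\cdot\,]$. We define
\begin{equation}
Y(t)=e^{-iL_\ell t}B,\qquad X=-i\int_0^{t_*}e^{izt}Y(t)\,dt .
\end{equation}
Integrating the time derivative of $e^{izt}Y(t)$, we find
\begin{equation}
B-(z-L)X=e^{izt_*}Y(t_*)+[W-W_\ell,X].
\label{eq:resX}
\end{equation}

We first express $Y$ in terms of displacement operators, by iterating
\begin{equation}
Y(t)=e^{-iL_0t}B-i\int_0^te^{-iL_0(t-t')}[W_\ell,Y(t')]\,dt' .
\end{equation}
Three rules describe each term of this series.
\begin{itemize}
\item The harmonic evolution maps $\D(\bm\xi)$ to another displacement operator, up to a phase. By Eq.~\eqref{eq:harm}, it multiplies $|\bm\xi|_1$ by at most $\Lambda=Ct_*^{d+1}$.
\item The commutator with $e^{i\bm k\cdot\bm R}$ maps $\D(\bm\xi)$ to $\D(\bm\xi+(\bm k,0))$, times a factor of modulus at most $2$.
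\item The commutator of $e^{i\bm k\cdot\bm R}$ with the evolved linear part of $B$ is $e^{i\bm k\cdot\bm R}$, times a factor of modulus at most $C\Lambda|\bm k|_1$.
\end{itemize}
Each vector $\bm k_j$ is transported by a single harmonic propagator. Every term therefore has $|\bm\xi|_1\le\Lambda\sum_j|\bm k_j|_1$.

The term with $m$ commutators contains $m$ ordered time integrals and $m$ sums over at most $C\ell^d$ cells. With the weight $e^{\alpha|\bm\xi|_1/2\Lambda}$, the total variation of its coefficients is at most $C\Lambda(C\ell^dt_*)^m/m!$. Summing over $m$ and integrating over $t$, we get
\begin{gather}
X=X_{\rm lin}+\int\D(\bm\xi)\,d\nu(\bm\xi),\qquad X_{\rm lin}\in\Pn_1,\nonumber\\
\int e^{\alpha|\bm\xi|_1/2\Lambda}\,d|\nu|\le C\Lambda\,e^{C\ell^dt_*}.
\label{eq:nu}
\end{gather}

We now bound Eq.~\eqref{eq:resX} by a Lieb-Robinson argument, as in Ref.~\cite{LR}. The series above shows that $c_b(t)=\|[R_b,Y(t)]\|_\op$ is finite and locally bounded. It also equals $\|[R_b(t),B]\|_\op$, where $R_b(t)=e^{iL_\ell t}R_b$ satisfies
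\begin{equation}
\ddot R_b=-(\bm\Phi_0\bm R)_b-\partial_bW_\ell(\bm R).
\label{eq:newton}
\end{equation}
For any operator $O$,
\begin{equation}
\|[e^{i\bm k\cdot\bm R},O]\|_\op\le\sum_b|k_b|\,\|[R_b,O]\|_\op .
\label{eq:expcomm}
\end{equation}
Taking the commutator of Eq.~\eqref{eq:newton} with $B$ and integrating twice gives
\begin{equation}
c_b(t)\le t\sup|\partial_bB|+C\int_0^t(t-t')\sum_{b'\sim b}c_{b'}(t')\,dt' .
\end{equation}
Let $r_b$ be the distance of $b$ from the cell of $B$. Gronwall's inequality for $\max_be^{r_b}c_b(t)$ yields
\begin{equation}
c_b(t)\le Ce^{vt-r_b},
\label{eq:LR}
\end{equation}
with $v$ independent of $\ell$ and $N$. By Eq.~\eqref{eq:expcomm}, it follows that $\|[W-W_\ell,Y(t)]\|_\op\le Ce^{vt-\ell/2}$.

It remains to bound $Y(t_*)$. We solve Eq.~\eqref{eq:newton} for $\bm u$ with the harmonic propagator, treating $\av{\nabla W}-\nabla W_\ell$ as a bounded force. Equations~\eqref{eq:harm} and \eqref{eq:expmom} give $\|Y(t_*)\|\le Ct_*^{d+2}$.

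We choose $\ell=2(v+\eta)t_*$. Then
\begin{equation}
\|B-(z-L)X\|\le Ce^{-\eta t_*/2},
\label{eq:resfinal}
\end{equation}
and the bound in Eq.~\eqref{eq:nu} is at most $\exp(Ct_*^{d+1})$.

Equation~\eqref{eq:LR} also holds when all the $w_x$ are retained. Therefore $|\av{[A(t),B]}|\le C\min(1,e^{vt-r_{AB}})$. Splitting the time integral of the Kubo formula at $t=r_{AB}/2v$ proves Eq.~\eqref{eq:decay}.

\subsection{Projection on the trial space}

\emph{(a)} In Eq.~\eqref{eq:nu}, we discard the region $|\bm\xi|_1>s_*=C_1\Lambda t_*^{d+1}$. By Eqs.~\eqref{eq:Dnorm} and \eqref{eq:nu}, this changes the residual by at most $e^{-\eta t_*}$, provided that the constant $C_1$ is large enough.

In the remaining region, we replace $\D$ with $\D_n$. By Eq.~\eqref{eq:Dpoly}, the residual changes by at most
\begin{equation}
e^{Ct_*^{d+1}}(1+s_*)^2\,\frac{e^{-nq(s_*)}}{q(s_*)},\qquad q(s_*)=\tfrac12e^{-\pi s_*/2\sigma}.
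\end{equation}
Since $s_*\le Ct_*^{2d+2}$, this is less than $e^{-\eta t_*}$ as soon as $n\ge\exp(C_2t_*^{2d+2})$, with $C_2$ large enough.

The resulting operator belongs to $\Pn_n$. Taking $t_*=(\ln n/C_2)^{1/(2d+2)}$ in Eq.~\eqref{eq:resfinal} proves Eq.~\eqref{eq:conv} when $t_*\ge1$. For smaller $n$, it is enough to use $\varepsilon^S_B\le\|B\|\le C$.

\emph{(b)} We use Maurey's sampling argument \cite{Pisier}. Let $|\nu|_{\rm tot}$ be the total mass of $|\nu|$. We draw $m$ independent vectors $\bm\xi$ from $|\nu|/|\nu|_{\rm tot}$, and we replace the integral in Eq.~\eqref{eq:nu} with its unbiased Monte Carlo estimate.

Since $\|\cdot\|$ comes from a scalar product, the mean square change of the residual is at most
\begin{equation}
\frac{|\nu|_{\rm tot}}m\int\|(z-L)\D(\bm\xi)\|^2d|\nu|\le\frac{e^{Ct_*^{d+1}}}m .
\end{equation}
Some choice of the $m$ vectors does at least as well as the mean. We take $t_*=C\ln(1/\delta)$, so that Eq.~\eqref{eq:resfinal} is at most $\delta/2$, and $m\ge4\delta^{-2}e^{Ct_*^{d+1}}$. Adding the adjoints and the complex conjugates multiplies $m$ by at most four. This proves Eq.~\eqref{eq:count}.

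\section{Lower bound for the TD-SCHA}
\label{app:1d}

Here, we prove Result 4. Symmetrizing Eq.~\eqref{eq:kubo} in $i$ and $j$ gives $G(z)=\int d\mu(s)/(z^2-s)$, where
\begin{equation}
\mu=\sum_{ij}(p_j-p_i)\,\omega_{ij}|R_{ij}|^2\,\delta_{\omega_{ij}^2}.
\end{equation}
This is a positive measure on $s\ge0$, with total mass $\K(R,R)=1$.

Let $g=(L^2-1)R=V'-R=R-\lambda^{-1}\sin\lambda R$. Each derivative of $g$ is bounded by $C\lambda^2(1+|R|)^3$. By Eq.~\eqref{eq:words},
\begin{align}
\int(s-1)\,d\mu&=\K(R,g)=\av{g'},\nonumber\\
\int(s-1)^2d\mu&=\K(g,g)=\av{g'^2}\le C\lambda^4,\nonumber\\
\int s(s-1)^2d\mu&=\K(Lg,Lg)\nonumber\\
&\le\|Lg\|\,\|L^2g\|\le C\lambda^4 .
\label{eq:moments}
\end{align}
Thus the variance of $\mu$ is
\begin{equation}
\Delta^2=\Var(1-\cos\lambda R)=\tfrac14\lambda^4\Var(R^2)+O(\lambda^6).
\end{equation}
As $\lambda\to0$, $\Var(R^2)$ tends to its positive harmonic value. Hence $\Delta^2\ge c\lambda^4$ for small $\lambda$.

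Now let $G_1=-G(i)$ and $G_2=-G(2i)$, both of which lie in $[0,1]$. We consider the combination
\begin{equation}
\Theta=G_1-G_2-3G_1G_2 .
\end{equation}
It vanishes when $G$ is replaced with $1/(z^2-\Omega^2)$, for any $\Omega$. For the exact $G$, it is three times the covariance of $1/(1+s)$ and $1/(4+s)$ under $\mu$:
\begin{equation}
\Theta=\frac32\iint\frac{(s-s')^2\,d\mu(s)\,d\mu(s')}{(1+s)(1+s')(4+s)(4+s')} .
\end{equation}

The denominator is at most $(4+s+s')^4$. Consider the probability measure $(s-s')^2d\mu\,d\mu'/2\Delta^2$. By Eq.~\eqref{eq:moments} and $(s-s')^2\le2(s-1)^2+2(s'-1)^2$, the mean of $s+s'$ under this measure is at most $C$. Jensen's inequality then gives
\begin{equation}
\Theta\ge3\Delta^2(4+C)^{-4}\ge c\lambda^4 .
\end{equation}
Finally, $\Theta$ is a Lipschitz function of $(G_1,G_2)\in[0,1]^2$, and it vanishes for the single-pole form. This proves Eq.~\eqref{eq:lower}.

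\end{document}
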